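# A short proof that successive relaying achieves the high-SNR capacity of the half-duplex Gaussian parallel relay channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Changiz Rezaei, Oveis Gharan and Khandani proved that, for two half-duplex Gaussian relays, successive relaying with dirty paper coding comes within $O(1/\log \mathrm{SNR})$ of the cut-set bound. We give a one-page proof based on the inequality $\ln u\le u-1$. It needs no power optimization and no asymptotic expansions. It gives an explicit bound at finite SNR and a closed form for the capacity up to a vanishing error. We also show that the order of the gap is best possible.

## 1. Previous results and what is new

A source communicates with a destination through two half-duplex relays that can hear each other. There is no direct link. The main optimality theorem of [1] is the following.

> **Theorem 8 of [1].** Fix the channel gains, with nonzero source–relay and relay–destination gains. Let the source power $P_0$ tend to infinity, with relay powers $P_i=\gamma_iP_0$ for constants $\gamma_1,\gamma_2>0$. Then the cut-set bound exceeds the rate of successive relaying with dirty paper coding (DPC) by $O(1/\log P_0)$. At the optimum of the cut-set bound, the fractions of time in which both relays listen or both transmit are $O(1/\log P_0)$.

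The assumption $P_i=\gamma_iP_0$ is made in the introduction of [1] and in the first line of the proof there. The use of DPC in this network is due independently to [1] and to Chang, Chung and Lee [2].

The proof in [1] takes several pages. It shows that the optimal schedule is nearly alternating and that four of the optimal power variables are $\Theta(P_0)$. It then converts the optimizer into a DPC scheme and compares the two cut by cut, using auxiliary maximizations over the remaining powers.

I know of no other proof of the full statement. (My comparison is with the arXiv text of [1]; I have not examined the later journal version.) Subsequent work treats special cases or gives weaker gaps.

- Bagheri, Motahari and Khandani [3] use linear programming duality for relays that cannot hear each other. With constant powers, they obtain the capacity when the two hops have equal products of link capacities, and a gap of 0.71 bits in general. With average power constraints their gap is 3.6 bits.
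- Hong and Caire [4, Lemma 1] give a short argument for exact optimality when all four main links have the same SNR, at least 1, and powers do not vary with the state.
- Cardone, Tuninetti, Knopp and Salim [5] give a constant gap for general half-duplex networks.

None of these gives a vanishing gap for arbitrary gains under average power constraints.

**What is new.** We compare both the cut-set bound and the DPC rate with one explicit number. A tangent-line bound removes all power variables at the start. The analysis of the optimal powers, the auxiliary maximizations and the cut-by-cut comparison are then unnecessary. The resulting Theorem 1 contains the theorem above, holds at finite SNR, and allows unbounded ratios between link strengths. Proposition 3 shows that its gap is tight up to an absolute factor.

**Borrowed ideas.** Locating the schedule by the leading terms of the cuts is the first step of [1]. Choosing the time split to balance one branch appears in [3]. The tangent-line bound is an elementary form of the duality argument for the near-optimality of constant-power water-filling; see Yu and Cioffi [6].

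## 2. Model and statement

We measure information in half-nats, so a real Gaussian channel with SNR $s$ has capacity
$$c(s)=\ln(1+s).$$
Divide by $2\ln2$ to obtain bits.

Node 0 is the source, nodes 1 and 2 are the relays, and node 3 is the destination. With independent standard Gaussian noises $Z_j$,
$$
\begin{aligned}
Y_1&=h_{01}X_0+h_{12}X_2+Z_1,\\
Y_2&=h_{02}X_0+h_{12}X_1+Z_2,\\
Y_3&=h_{13}X_1+h_{23}X_2+Z_3.
\end{aligned}
$$
A listening relay has input 0, and a transmitting relay observes nothing. Only relay 1 listens in state 1, and only relay 2 listens in state 2. Both listen in state 3, and both transmit in state 4. State $m$ occupies a fraction $t_m$ of the time. As in [1], the schedule is fixed in advance and node $i$ has average power at most $P_i$. Let $C$ be the capacity, and put
$$a_i=h_{0i}^2P_0,\qquad b_i=2h_{i3}^2P_i\qquad(i=1,2).$$

**The cut-set bound.** A *configuration* consists of a schedule $(t_m)$ and a joint input law for each state, with $\sum_m t_m\mathbb E_mX_i^2\le P_i$. The subscript $m$ refers to the law in state $m$. The *value* of the configuration is $F=\min_jF_j$, where
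$$
\begin{aligned}
F_1&=t_1I_1(X_0;Y_1|X_2)+t_2I_2(X_0;Y_2|X_1)+t_3I_3(X_0;Y_1,Y_2),\\
F_2&=t_2I_2(X_0,X_1;Y_2,Y_3)+t_3I_3(X_0;Y_2)+t_4I_4(X_1;Y_3|X_2),\\
F_3&=t_1I_1(X_0,X_2;Y_1,Y_3)+t_3I_3(X_0;Y_1)+t_4I_4(X_2;Y_3|X_1),\\
F_4&=t_1I_1(X_2;Y_3)+t_2I_2(X_1;Y_3)+t_4I_4(X_1,X_2;Y_3).
\end{aligned}
$$
Let $C^{\rm up}$ be the supremum of $F$. The standard half-duplex cut-set theorem [7] states that $C\le C^{\rm up}$.

**The DPC rate.** Let $C_{\rm DPC}$ be the supremum of
$$
\min\Big\{t_1c(a_1x_1),\ t_2c\Big(\frac{b_1}{2t_2}\Big)\Big\}
+\min\Big\{t_2c(a_2x_2),\ t_1c\Big(\frac{b_2}{2t_1}\Big)\Big\}\tag{1}
$$
over $t_1,t_2>0$ and $x_1,x_2\ge0$ with $t_1+t_2=1$ and $t_1x_1+t_2x_2\le1$. This is the rate considered in [1].

We recall why $C_{\rm DPC}\le C$. Costa's theorem [8] concerns a Gaussian channel with additive i.i.d. Gaussian interference, independent of the message and the noise. If the encoder knows the interference in advance, the capacity is $c(s)$, where $s$ is the SNR without interference.

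Alternate states 1 and 2. In state $i$, the source sends a fresh message to relay $i$ at power $x_iP_0$. The relay forwards it in the next slot with a fresh i.i.d. Gaussian codebook. Up to the first error, this system agrees with one in which the relays always forward the true messages. In that system the source knows the interfering codeword, which is i.i.d. Gaussian when averaged over the codebook. So Costa's theorem applies to the first hop, and the second hop has no interference. A union bound over the slots gives every rate below (1), as the block length and then the number of slots grow.

**Notation.** Let
$$S=\min\{a_1,a_2,b_1,b_2\},\qquad G=a_1+a_2+b_1+b_2+2h_{12}^2(P_1+P_2),$$
$$L=\ln S,\qquad M=\ln G,\qquad K=M-L.$$
The numbers $A_i=\ln a_i$ and $B_i=\ln b_i$ lie in the interval $[L,M]$, which has length $K$. Put
$$\bar A=\frac{A_1+A_2}2,\qquad \bar B=\frac{B_1+B_2}2,\qquad R^*=\min\{\bar A,\bar B\}.$$

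**Theorem 1.** *Suppose $L\ge1$, and let $\varepsilon=(K+2)^2/L$. Then*
$$R^*-\tfrac14\varepsilon\ \le\ C_{\rm DPC}\ \le\ C\ \le\ C^{\rm up}\ \le\ R^*+\tfrac32\varepsilon .$$
*Moreover, $C^{\rm up}>L$, and every configuration of value at least $L$, in particular every optimal one, satisfies*
$$\max\{|t_1-t_2|,\ t_3,\ t_4\}\le (K+4)/L .$$

For fixed gains and $P_i=\gamma_iP_0$, the number $K$ is constant and $L=\ln P_0+O(1)$. This gives the following at once.

**Corollary 2.** *Theorem 8 of [1] holds. Under its hypotheses, each of $C_{\rm DPC}$, $C$ and $C^{\rm up}$, measured in bits, equals*
$$\tfrac12\log_2P_0+\tfrac12\log_2\min\big\{|h_{01}h_{02}|,\ 2|h_{13}h_{23}|\sqrt{\gamma_1\gamma_2}\big\}+O(1/\log P_0).$$

## 3. Proof of Theorem 1

Applying $\ln u\le u-1$ to $u=x+1/g$ gives, for $g\ge S$ and $x\ge0$,
$$c(gx)\ \le\ \ln g+x-1+1/S\ \le\ \ln g+x.\tag{2}$$
We also use
$$\big|t_1(A_1-\bar A)+t_2(A_2-\bar A)\big|=\tfrac12|t_1-t_2|\,|A_1-A_2|\le\tfrac12K|t_1-t_2|,\tag{3}$$
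and the same bound with $(B_2,B_1,\bar B)$ in place of $(A_1,A_2,\bar A)$.

**Step 1: remove the powers.** Fix a configuration and set
$$x_m=\frac{\mathbb E_mX_0^2}{P_0},\qquad y_m=\frac{\mathbb E_mX_1^2}{2P_1}+\frac{\mathbb E_mX_2^2}{2P_2}.$$
Then $\sum t_mx_m\le1$ and $\sum t_my_m\le1$. By Cauchy–Schwarz, the signal power in state $m$ is at most $G(x_m+y_m)$ at each receiver, and at most $(b_1+b_2)y_m$ at the destination.

Differential entropy is subadditive, is reduced by conditioning, and is maximized by the Gaussian at a given power. Hence each scalar output of signal power $s$ contributes at most $c(s)$ to a mutual information. Inputs that are conditioned on may be subtracted first. In state 3, the pair $(Y_1,Y_2)$ has the scalar sufficient statistic $h_{01}Y_1+h_{02}Y_2$, with SNR $(a_1+a_2)x_3$. Therefore
$$
\begin{aligned}
F_1&\le t_1c(a_1x_1)+t_2c(a_2x_2)+t_3c(Gx_3),\\
F_4&\le t_1c(b_2y_1)+t_2c(b_1y_2)+t_4c(Gy_4).
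\end{aligned}
$$
Apply (2), noting that $\sum_{m\ne4}t_m(x_m-1)\le t_4$ and $\sum_{m\ne3}t_m(y_m-1)\le t_3$:
$$
\begin{aligned}
F_1&\le t_1A_1+t_2A_2+t_3M+t_4+1/S,\\
F_4&\le t_1B_2+t_2B_1+t_4M+t_3+1/S.
\end{aligned}\tag{4}
$$
In $F_2$ and $F_3$, each output in state $m$ contributes at most $M+x_m+y_m$, again by (2). The outputs in $F_2$ have total weight $2t_2+t_3+t_4=1+t_2-t_1$, and $F_3$ is symmetric. Since $2\sum t_m(x_m+y_m)\le4$,
$$F_2\le(1+t_2-t_1)M+4,\qquad F_3\le(1+t_1-t_2)M+4.\tag{5}$$

**Step 2: the schedule and the upper bound.** Let $\delta=\max\{|t_1-t_2|,t_3,t_4\}$. By (4), $F_1\le(1-t_4)M+2$ and $F_4\le(1-t_3)M+2$. Together with (5), this gives
$$F\le(1-\delta)M+4.$$
So if $F\ge L$, then $\delta\le(K+4)/M\le(K+4)/L$, as claimed.

Next, subtract $\bar A=\sum t_m\bar A$ from the first line of (4). By (3) and $\bar A\ge1$,
$$F_1-\bar A\ \le\ \tfrac12K\delta+t_3(M-\bar A)+t_4(1-\bar A)+1/S\ \le\ \tfrac32K\delta+1/S.$$
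The same bound holds for $F_4-\bar B$. Since $S\ge L$, every configuration with $F\ge L$ satisfies
$$F\le R^*+\frac{\frac32K(K+4)+1}{L}\le R^*+\tfrac32\varepsilon.$$
Every other configuration has $F<L\le R^*$. This proves the upper bound.

**Step 3: the lower bound.** In (1), take $x_1=x_2=1$ and choose the time split so that $t_1A_1=t_2B_1$. Then
$$d:=|t_1-t_2|=\frac{|A_1-B_1|}{A_1+B_1}\le\frac K{2L}.$$
We have $c(a_i)\ge A_i$. Since $2t_j\le1+d\le e^d$, we also have $c(b_i/(2t_j))\ge B_i-d$. Hence
$$
\begin{aligned}
C_{\rm DPC}&\ge\min\{t_1A_1,\ t_2B_1\}+\min\{t_2A_2,\ t_1B_2\}-d\\
&=\min\{t_1A_1+t_2A_2,\ t_2B_1+t_1B_2\}-d\\
&\ge R^*-\tfrac12Kd-d\ \ge\ R^*-\tfrac14\varepsilon .
\end{aligned}
$$
The equality uses $t_1A_1=t_2B_1$, and the next inequality uses (3).

Finally, taking $t_1=t_2=\frac12$ instead gives $C^{\rm up}\ge C_{\rm DPC}\ge c(S)>L$. ∎

**Remark.** The proof in [1] works with a relaxation of $C^{\rm up}$, in which each mutual information is replaced by an explicit Gaussian bound. Each of those bounds is at most the one used in Step 1. For the two-output term of $F_2$, with per-symbol powers $p_0,p_1$, put $u=(|h_{02}|\sqrt{p_0}+|h_{12}|\sqrt{p_1})^2$ and $v=h_{13}^2p_1$. The bound in [1] is then at most $c(u+v+h_{02}^2p_0v)\le c(u)+c(v)$, and $F_3$ is symmetric. So Theorem 1 also holds for that relaxation and its optimal schedules.

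## 4. The gap is tight

This section is not needed for the proof above. It shows that DPC can fall short of the capacity itself, and not only of the cut-set bound, by a constant multiple of $\varepsilon$.

**Proposition 3.** *Let $60\le k\le L$ and $N=L+k$. Take $h_{12}=0$, $a_2=e^L$ and $a_1=b_1=b_2=e^N$, so that $k\le K\le k+2$. Then*
$$C-C_{\rm DPC}\ge \frac{k^2}{36L}.$$

*Proof.* By (2), any value $R$ of (1) satisfies
$$
\begin{aligned}
R&\le t_1c(a_1x_1)+t_2c(a_2x_2)\le L+t_1k+1/S,\\
R&\le t_2c\big(b_1/(2t_2)\big)+t_2c(a_2x_2)\le t_2(2L+k)+\tfrac32 .
\end{aligned}
$$
If $R\ge L+k/2$, the second line forces $t_1\le\frac12+\frac1L$. The first line then gives
$$C_{\rm DPC}\le L+\frac k2+\frac{k+1}{L}.\tag{6}$$

For a better scheme, put $D=2N^2+kL$ and use the schedule
$$(t_1,t_2,t_3,t_4)=\frac1D\,(N^2-k^2,\ N^2,\ kN,\ 0).$$
The source always uses power $P_0$. Since $t_1,t_2\le\frac12$, relay $i$ may transmit at power $2P_i$, and hence at rate $N$.

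In state 3, superposition coding for the Gaussian broadcast channel [9, Chapter 15] delivers rates $c(\eta a_1)$ and $c(a_2)-c(\eta a_2)$ to relays 1 and 2, for any $\eta\in[0,1]$. With $\eta=1/a_2$, these rates exceed $k$ and $L-1$. The relays can therefore receive independent messages at total rates
$$t_1N+t_3k=t_2N,\qquad t_2L+t_3(L-1)=t_1N-t_3.$$
Each relay can forward all of this in the next round. Adding the left-hand sides gives
$$
C\ \ge\ N-t_2k-t_3\ =\ L+\frac k2+\frac{k^2L}{2D}-\frac{kN}{D}\ \ge\ L+\frac k2+\frac{k^2}{18L}-\frac{k}{2L},
$$
where we used $2N^2\le D\le9L^2$. Subtract (6). The result follows because $k^2/18-3k/2-1\ge k^2/36$ for $k\ge60$. ∎

For fixed $k$, this example has fixed gains and $P_0=P_1=P_2=e^L$. So the order $1/\log P_0$ in [1] cannot be improved. More generally, Theorem 1 gives a vanishing gap whenever $L\to\infty$ and $K=o(\sqrt L)$. Taking $k=\sqrt L$ shows that $o$ cannot be replaced by $O$.

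## 5. The companion statements of [1]

The authors of [1] present the high-SNR theorem together with a low-SNR theorem and a combined scheme. Their arguments for these are already short. We include them for completeness and claim no novelty.

**Low SNR (Theorem 9 of [1]).** Let $Q=(|h_{13}|\sqrt{P_1}+|h_{23}|\sqrt{P_2})^2$, and suppose $Q\le\min\{a_1,a_2\}$. By $c(s)\le s$ and Minkowski's inequality,
$$F_4\le\sum_m t_m\mathbb E_m(h_{13}X_1+h_{23}X_2)^2\le Q,$$
so $C^{\rm up}\le Q$. Now take $t_3=t_4=\frac12$, with doubled powers. Both relays decode one common message and forward it coherently. This achieves $\frac12c(2Q)\ge Q-Q^2$. The ratio of this rate to $C^{\rm up}$ is at least $1-Q$, which tends to 1 as the powers tend to 0.

**The combined scheme (Theorem 5 of [1]).** This scheme time-shares all four states. Suppose its codes deliver private rates $u_1,u_2$ and a common rate $u_c$ to the relays. Suppose they carry private rates $v_1\ge u_1$, $v_2\ge u_2$ and a common rate $v_c$ from the relays to the destination. Each relay forwards its private bits. The common bits, known to both relays, fill the remaining room. This achieves
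$$\min\{u_1+u_2+u_c,\ v_1+v_2+v_c\}.$$
The scheme contains both successive DPC and the low-SNR scheme above, so it inherits both optimality statements.

## References

1. S. S. Changiz Rezaei, S. Oveis Gharan and A. K. Khandani, "Cooperative strategies for the half-duplex Gaussian parallel relay channel: simultaneous relaying versus successive relaying," arXiv:0810.4657, 2008. Theorem numbers refer to this text. Later version: "Relay scheduling in the half-duplex Gaussian parallel relay channel," *IEEE Trans. Inf. Theory* 56, 2010.
2. W. Chang, S.-Y. Chung and Y. H. Lee, "Capacity bounds for alternating two-path relay channels," *Proc. Allerton Conference*, 2007.
3. H. Bagheri, A. S. Motahari and A. K. Khandani, "On the capacity of the half-duplex diamond channel," arXiv:0911.1426, 2009.
4. S.-N. Hong and G. Caire, "Full-duplex relaying with half-duplex relays," arXiv:1311.6247, 2013.
5. M. Cardone, D. Tuninetti, R. Knopp and U. Salim, "Gaussian half-duplex relay networks: improved constant gap and connections with the assignment problem," arXiv:1304.5790, 2013.
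6. W. Yu and J. M. Cioffi, "Constant-power waterfilling: performance bound and low-complexity implementation," *IEEE Trans. Commun.* 54(1), 2006.
7. M. A. Khojastepour, A. Sabharwal and B. Aazhang, "Bounds on achievable rates for general multi-terminal networks with practical constraints," *Proc. IPSN*, 2003.
8. M. H. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory* 29(3), 439–441, 1983.
9. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
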